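# An elementary proof of Dyson's theorem for curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasbarri extended the Thue–Siegel–Dyson principle to a product of two curves over a number field, with effective constants that are uniform in the divisors being approximated. We give a short proof, with sharper bounds, using the box principle, one Wronskian and the product formula. The original statement is false as printed: we give counterexamples and prove a corrected statement. Dyson's inequality on curves and Siegel's theorem on integral points follow unchanged.

*Mathematics Subject Classification:* 11J68, 11G30, 11G50.

## 1. Introduction

Thue [Th] showed that one excellent rational approximation to an algebraic number of degree $n$ bounds the heights of all the others. Siegel [Si] refined the method, Dyson [Dy] and Gelfond [Ge] reached the exponent $\sqrt{2n}$, and Mahler [Ma] showed how to treat several places at once. Effective forms of this principle on the projective line are due to Bombieri [B1] and to Bombieri and Mueller [BM].

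Gasbarri [Ga] carried the principle over to curves of any genus. He deduced Siegel's theorem on integral points without using Roth's theorem, the Mordell–Weil theorem, or the subspace theorem (for which see [CZ]). His proof is the only one we know in this generality. It uses the arithmetic Hilbert–Samuel formula, slope inequalities, a version of Faltings' product theorem, and metrics on blow-ups. Here we give a proof that needs none of these.

Let $X_1,X_2$ be smooth projective curves over a number field $K$. On $X_i$, let $M_i$ be a line bundle of degree one and $D_i$ a reduced effective divisor. Let $S$ be a finite set of places, and let $\varphi:S\to[0,1]$ have sum $1$. For fixed divisors the result reads as follows; the uniform statement is Theorem 2.1.

**1.1 Theorem.** *Let $\vartheta_1,\vartheta_2>0$ satisfy $\vartheta_1\vartheta_2>2n$. There is an effective constant $C$ with the following property. Suppose that $P_i\in X_i(K)\setminus D_i$ satisfy*
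$$\lambda_{D_i,v}(P_i)\ge\varphi(v)\,\vartheta_i\,h_{M_i}(P_i)\qquad(v\in S,\ i=1,2),$$
*and that the points of $D_1\times D_2$ nearest to $(P_1,P_2)$ at the places of $S$ lie in a Galois-stable set of at most $n$ points. If $h_{M_1}(P_1)\ge C$, then $h_{M_2}(P_2)\le C\,h_{M_1}(P_1)$.*

The condition on nearest points does not appear in [Ga], and the main theorem there is false without it. Remark 2.2 gives the counterexamples. It also identifies one case of the printed statement that we obtain only with an ineffective constant.

The correction costs nothing in the applications. Let $X$ be a curve with a line bundle $M$ of degree one. Put $H(D)=\max\{1,h_M(\alpha):\alpha\in D\}$ and $\lambda_{D,S}=\sum_{v\in S}\lambda_{D,v}$.

**1.2 Corollary.** *Let $\mathcal A$ be a finite reduced $K$-scheme of degree $n$, and let $\vartheta>\sqrt{2n}$. There is a constant $C$ such that, whenever $D$ is the image of a $K$-morphism $\mathcal A\to X$ and $P\in X(K)\setminus D$,*
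$$\lambda_{D,S}(P)\ge\vartheta\,h_M(P)\quad\Longrightarrow\quad h_M(P)\le C\,H(D).$$

Here $C$ is not effective. For fixed $D$ this is Dyson's inequality on curves [Ga, Corollary 1.3]. Letting $D$ vary is in the spirit of Vojta's moving targets [Vo].

**1.3 Corollary (Siegel).** *If $X$ has genus $g$ and $D\ne0$ is reduced with $2g-2+\deg D>0$, then every set of $(D,S)$-integral points is finite.*

*Proof* (as in [Ga]). On such a set, $\lambda_{D,S}=h_D+O(1)=(\deg D+o(1))h_M$. If $\deg D\ge3$, then $\deg D>\sqrt{2\deg D}$, so Corollary 1.2 bounds the height. Otherwise $g\ge1$, and we pass to an étale cover of degree at least $3$. By the Chevalley–Weil theorem [Se, §4.2], all the points lift over one finite extension of $K$, and the first case applies. ∎

The simplification comes from the choice of degrees. In [Ga] both degrees of the auxiliary section tend to infinity. We keep the second degree fixed, as Thue and Siegel did. The height of the auxiliary function $F$ is then much smaller than that of $P_2$, so $F$ cannot vanish identically on $X_1\times\{P_2\}$. What remains is a problem in one variable. A Wronskian bounds the order of $F(\cdot,P_2)$ at $P_1$, and the product formula is applied to its first nonzero Taylor coefficient.

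The tools are classical. In particular, the use of plane projections, Eisenstein's theorem and norms in place of Arakelov theory follows Bombieri's proof of the Mordell conjecture [B2]. Our contribution is to show that, with the second degree fixed, crude versions of these tools give the uniform theorem.

## 2. Notation and statement of the main theorem

Every absolute value on $\overline K$ is taken to extend a standard one on $\mathbb Q$. Above each place $v$ of $K$ fix one of them, $|\cdot|_v$, and put $\kappa_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. Heights are absolute and logarithmic.

For a positive integer $q$ put $\langle q\rangle=\max(|q|,|q|^{-1})$. This is multiplicative in $q$, and
$$\sum_v\kappa_v\log\langle q\rangle_v=2\log q.\tag{1}$$
We say that $q$ *bounds* $\gamma\in\overline K$ if $|\gamma|\le\langle q\rangle$ for every absolute value. This means that $q\gamma$ is an algebraic integer and that all conjugates of $\gamma$ have modulus at most $q$. If $\gamma$ has bounded degree, its minimal polynomial provides such a $q$ with $\log q\ll1+h(\gamma)$.

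Let $X_i$ ($i=1,2$) be smooth, projective, geometrically irreducible curves over $K$. Fix heights $h_{M_i}$ attached to line bundles of degree one. Embed $X_i$, with degree $m_i$, in a projective space of dimension at least $2$. Using Euclidean norms at archimedean absolute values and maximum norms at the others, put
$$\operatorname{dist}(z,z')=\frac{\|z\wedge z'\|}{\|z\|\,\|z'\|}\le1,\qquad \lambda'_v=-\kappa_v\log\operatorname{dist}_v .$$
We use three basic facts; see [HS, Part B] and [BG, Chapter 2]. Their constants are effective.

- **(H1)** Let $f$ be a nonconstant morphism from $X_i$ to a projective space, and let $m=\deg f^*\mathcal O(1)$. For every $\eta>0$, $|h(f(z))-m\,h_{M_i}(z)|\le\eta|h_{M_i}(z)|+O(1)$.
- **(H2)** We have $\operatorname{dist}(z,z'')\le\langle2\rangle\max\{\operatorname{dist}(z,z'),\operatorname{dist}(z',z'')\}$. If $E$ is a finite Galois-stable set of pairs of distinct points, Liouville's inequality gives
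$$\sum_{(z,z')\in E}\sum_v\lambda'_v(z,z')\le\sum_{(z,z')\in E}\bigl(h(z)+h(z')+O(1)\bigr).$$
- **(H3)** Any Weil function $\lambda_v(\cdot,\cdot)$ of the diagonal of $X_i\times X_i$, normalized with the weights $\kappa_v$, satisfies $|\lambda_v-\lambda'_v|\le c_v$. The constants $c_v$ vanish for almost all $v$.

Fix such a Weil function on each curve. We identify a reduced effective divisor $D\neq0$, defined over $K$, with its set of geometric points. For $D\subset X_i$ put
$$\lambda_{D,v}(P)=\sum_{\alpha\in D}\lambda_v(\alpha,P),\qquad H(D)=\max\{1,h_{M_i}(\alpha):\alpha\in D\},\qquad\tau(D)=H(D)\deg D .$$
A point $\alpha\in D$ is *nearest to $P$ at $v$* if it maximizes $\lambda_v(\alpha,P)$.

The Weil functions of [Ga], normalized like the heights, are of this form. At an infinite place this is their definition. At a finite place, let $t$ be a formal parameter along the section $P$ of the regular model. By Weierstrass preparation, the closure of $D$ has local equation $\prod(t-t(\alpha))$, where $\alpha$ runs over the points of $D$ with the same reduction as $P$. Its intersection number with $P$ is therefore the sum of the local heights of the pairs $(\alpha,P)$ relative to the diagonal of the model.

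**2.1 Theorem.** *Let $n$ be a positive integer, and let $\vartheta_1,\vartheta_2>0$ satisfy $\vartheta_1\vartheta_2>2n$. There is an effectively computable $R\ge1$, depending only on $K$, the curves with their heights and diagonal Weil functions, and the $\vartheta_i$, with the following property.*

*Let $D_i\subset X_i$ be reduced effective divisors, let $S$ be a finite set of places, and let $\varphi:S\to[0,1]$ have sum $1$. Let $P_i\in X_i(K)\setminus D_i$. Suppose that:*

- *(a) $h_{M_1}(P_1)\ge R\,\tau(D_1)$;*
- *(b) $\lambda_{D_i,v}(P_i)\ge\varphi(v)\,\vartheta_i\,h_{M_i}(P_i)$ for $v\in S$ and $i=1,2$;*
- *(c) some Galois-stable set $Z\subset D_1\times D_2$ of at most $n$ points contains, for each $v\in S$, a pair $(\alpha_{1,v},\alpha_{2,v})$ with $\alpha_{i,v}$ nearest to $P_i$ at $v$.*

*Then*
$$h_{M_2}(P_2)\le R\,\bigl(h_{M_1}(P_1)+\tau(D_2)\bigr).$$

**2.2 Remark (comparison with [Ga]).** In [Ga, §2] the $D_i$ are images of $\operatorname{Spec}(L_1\oplus\dots\oplus L_r)$, with $n=\max[L_jL_k:K]$ and $\vartheta_1\vartheta_2\ge2n+\epsilon$. The size of a divisor is measured by a number $T(D)$ with $H(D)\le T(D)\ll H(D)^2$. The assertion is that (b), with strict inequalities, implies
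$$h_{M_1}(P_1)\ge R_1T(D_1)T(D_2)\ \Longrightarrow\ h_{M_2}(P_2)\le R_2T(D_1)T(D_2)\,h_{M_1}(P_1).\tag{2}$$
Since $\tau(D_i)\le rn\,T(D_i)$, Theorem 2.1 gives (2) under (c), with $R_1=rnR$ and $R_2=2rnR$. The statement has thus been changed in two ways, and neither change can be dropped. In both examples below, $K=L_j=\mathbb Q$, $X_i=\mathbb P^1$, $\lambda_v=\lambda_v'$, $n=1$ and $\vartheta_i=3/2$.

*Condition (c).* Take $D_i=\{0,\infty\}$, $S=\{2,\infty\}$ and $\varphi=1/2$. At both places, $\lambda_{D_i,v}(2^a)=a\log2+O(1)$. So every pair $(2^a,2^b)$ with $a,b$ large satisfies (b), and (2) fails as $b\to\infty$. This example also contradicts [Ga, Theorem 1.1].

*Dependence on $r$.* Take $D_i=\{1,\dots,r\}$ and $S=\{\infty\}$, so that (c) holds. Every integer $P>r$ has $\lambda_{D_i,\infty}(P)\ge\log r!$. For large $r$, integers $P_1,P_2$ of heights about $(\log r)^5$ and $r$ satisfy (b). They violate (2) if $R_1,R_2$ do not depend on $r$.

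Condition (c) is also what the argument in [Ga] needs. The section built in §3 of that paper vanishes at the conjugates of one point of $D_1\times D_2$, defined over $L_1L_2$, whereas §§5–6 use its vanishing on all of $D_1\times D_2$. When the nearest pairs are among those conjugates, (c) holds. It holds automatically if $S$ consists of one place and the maximum defining $n$ runs over all possible composita.

There remains the case of irreducible $D_i$ without (c), which is included in [Ga, Theorem 6.1]. In Remark 6.1 we prove (2) in that case, but with ineffective constants that depend on $S$ and on the fields $L_i$. We neither prove nor disprove the effective version of that case.

## 3. A small auxiliary function

Until the end of the proof of Theorem 2.1, implied constants are effective and depend only on the data allowed for $R$. They may depend on $n$, since $n<\vartheta_1\vartheta_2/2$. They never depend on $R$, $D_i$, $P_i$, $S$ or $\varphi$.

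Let $X$ be one of the two curves, of degree $m$. A *chart* is a triple of linear forms $\ell_0,\ell_1,\ell_2$ over $K$, without common zero on $X$, that maps $X$ birationally onto a plane curve not passing through $(0:0:1)$. The functions $x=\ell_1/\ell_0$ and $u=\ell_2/\ell_0$ then satisfy an irreducible equation $\Phi(x,u)=0$ of total degree $m$, monic of degree $m$ in $u$.

A point $z$ is *regular* for the chart if $\ell_0(z)\ne0$ and $\Phi_u(x(z),u(z))\ne0$. All but finitely many points are regular. At a regular point, $t=x-x(z)$ is a local parameter, and expansions at $z$ are always taken in this parameter. Put
$$w(z)=\max\{1,|x(z)|,|u(z)|\}.$$

A general projection is a chart that is regular on any prescribed finite set. We can therefore fix, one after another, $n+2$ charts whose sets of non-regular points are pairwise disjoint. Any $n+1$ points are all regular for at least one of them.

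The following lemma is a crude form of Eisenstein's theorem; for sharp forms see [BB].

**3.1 Lemma.** *Let $z$ be a regular point of one of these charts, with $[K(z):K]\le n$. There is a positive integer $q=q(z)$, with $\log q\ll\max\{1,h_M(z)\}$, such that the following hold for every absolute value.*

*(i) We have $w(z)\le\langle q\rangle$. In the expansion at $z$ of a monomial in $x,u$ of degree at most $N$, the coefficient of $t^k$ has absolute value at most $(\langle2\rangle w(z))^N\langle q\rangle^k$.*

*(ii) Let $z'$ be regular with $\operatorname{dist}(z,z')<\langle q\rangle^{-2}$, and put $t'=x(z')-x(z)$. Then $|t'|\le\langle q\rangle\operatorname{dist}(z,z')$. The expansion at $z'$ of a polynomial in $x,u$ is obtained from its expansion at $z$ by substituting $t'+t$ for $t$.*

*Both statements remain true for any multiple of $q$.*

*Proof.* Put $y=u-u(z)$. After division by $\Phi_u(x(z),u(z))$, the equation of the curve becomes
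$$y=\Psi(t,y)=\sum_{2j+l\ge2,\ j+l\le m}a_{jl}\,t^jy^l .$$
Normalize homogeneous coordinates by $\ell_0=1$. The coordinates of $z$ and the $a_{jl}$ have bounded degree and height $\ll\max\{1,h_M(z)\}$. So there is an integer $p$, with $\log p\ll\max\{1,h_M(z)\}$, such that $|a_{jl}|$, $w(z)$, $\|z\|$ and $\|\ell_j\|$ are always at most $\langle p\rangle$. We take $p$ larger than a suitable constant depending on $m$. One factor $\langle p\rangle$ then absorbs each numerical constant below, since these occur only in the archimedean case. We show that $q=p^6$ works.

(i) Let $Y(t)=\sum_{k\ge1}y_kt^k$ be the solution of $Y=\Psi(t,Y)$. Since $2j+l\ge2$, induction shows that $y_k$ is a polynomial of degree at most $2k-1$ in the $a_{jl}$, with nonnegative integer coefficients. The sum of these coefficients is the value of $y_k$ when all $a_{jl}=1$. It is at most $C(m)^k$, by the analytic implicit function theorem. Hence $|y_k|\le\langle p\rangle^{3k}$.

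The coefficient of $t^k$ in a monomial is thus a sum of at most $2^{N+k}$ terms, each of absolute value at most $w(z)^N\langle p\rangle^{3k}$. This gives (i).

(ii) Put $\rho=\operatorname{dist}(z,z')<\langle p\rangle^{-12}$. Contracting $z\wedge z'$ with $\ell_0$ gives $\|z'-z\|\le\langle p\rangle^2\rho\,\|z'\|$, and hence $\|z'\|\le\langle p\rangle^2$. So $t'$ and $y'=u(z')-u(z)$ have absolute value at most $\langle p\rangle^5\rho$. The series $y''=Y(t')$ converges in the completion, and $|y''|\le\langle p\rangle^9\rho$.

Both $y'$ and $y''$ are fixed points of $\Psi(t',\cdot)$. Every monomial of $\Psi$ that involves $y$ has degree at least $2$, so
$$|y'-y''|\le\langle p\rangle^{11}\rho\,|y'-y''|.$$
Thus $y'=y''$. Now $u(z)+Y(t'+t)$ is a root of $\Phi(x(z')+t,\cdot)$ with constant term $u(z')$. As $z'$ is regular, it is the expansion of $u$ at $z'$. ∎

We now begin the proof of Theorem 2.1. Fix $\delta>2$ and then $\eta>0$ such that
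$$\frac{n\delta^2}{2\vartheta_1\vartheta_2}<1-\eta,\qquad 2(1+\eta)^2<\delta.\tag{3}$$
Write $s_i=\delta m_id_i/\vartheta_i$. By (3) we can **fix** an integer $d_2\ge\max(m_1,m_2)/\eta$ such that
$$n\left(\tfrac12s_1s_2+s_1+s_2+1\right)\le(1-\eta)\,m_1m_2d_1d_2\qquad\text{for all }d_1\ge d_2.\tag{4}$$
Implied constants may depend on $\delta$, $\eta$ and $d_2$.

Put $h_i=h_{M_i}(P_i)$ and $\tau_i=\tau(D_i)$. We assume (b), (c) and
$$h_1\ge R\tau_1,\qquad h_2>R(h_1+\tau_2),\tag{5}$$
and we shall reach a contradiction when $R$ exceeds an effective constant. Define
$$\Lambda=m_2d_2h_2,\qquad d_1=\Bigl\lceil\frac{\Lambda}{m_1h_1}\Bigr\rceil,\qquad N_i=d_i+m_i,\qquad B=d_1\tau_1+\tau_2+h_1 .$$
For large $R$ we have $d_1\ge d_2$, and (5) gives
$$B\ll h_2/R\ll\Lambda/R.\tag{6}$$
Let
$$\Gamma=\{(a,b)\in\mathbb Z_{\ge0}^2:\ a\vartheta_1h_1+b\vartheta_2h_2<\delta\Lambda\}.$$
This set lies in a right triangle with legs $s_1,s_2$. So (4) gives $n|\Gamma|\le(1-\eta)m_1m_2d_1d_2$.

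On $X_i$ choose one of the fixed charts, with functions $x_i,u_i$, for which $P_i$ and all points of $\operatorname{pr}_iZ$ are regular. Let $q_i$ be the product of the $q(\alpha)$ over $\alpha\in\operatorname{pr}_iZ$. Then $\log q_i\ll\tau_i$.

We look for $F$ as an integer combination of the functions
$$\omega\,x_1^{j_1}u_1^{l_1}x_2^{j_2}u_2^{l_2}\qquad(0\le j_i<d_i,\quad 0\le l_i<m_i),\tag{7}$$
where $\omega$ runs through a fixed $\mathbb Z$-basis of $O_K$. They are linearly independent over $\mathbb Q$, and there are $U=[K:\mathbb Q]\,m_1m_2d_1d_2$ of them. For a pair $z=(z_1,z_2)$ of regular points, let $F_{ab}(z)$ be the coefficient of $t_1^at_2^b$ in the expansion of $F$ at $z$.

**3.2 Proposition.** *There are a positive integer $A$ with $\log A\ll B$, and a nonzero combination $F$ of the functions (7) with integer coefficients of modulus at most $A$, such that*
$$F_{ab}(z)=0\qquad(z\in Z,\ (a,b)\in\Gamma).$$
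*Moreover, for all $a,b$ and every absolute value,*
$$|F_{ab}(z)|\le\langle A\rangle\langle q_1\rangle^a\langle q_2\rangle^b\qquad(z\in Z),\tag{8}$$
$$|F_{a0}(P_1,P_2)|\le\langle A\rangle\langle q(P_1)\rangle^a\,w(P_1)^{N_1}w(P_2)^{N_2}.\tag{9}$$

*Proof.* It suffices to impose the vanishing at one point $z$ of each Galois orbit in $Z$. Each $F_{ab}(z)$ is a linear form over $K(z)$ in the $U$ unknown integers. On $\Gamma$ we have $a\ll d_1$ and $b\ll1$. So by Lemma 3.1(i), one integer $A_0$ with $\log A_0\ll B$ bounds all the coefficients of these forms.

Take the real and imaginary parts of the forms $A_0F_{ab}(z)$ under the embeddings of $K(z)$, using one embedding from each complex conjugate pair. This gives at most $[K:\mathbb Q]\,n|\Gamma|\le(1-\eta)U$ nonzero real forms, with coefficients of modulus at most $A_0^2$.

Let $J=\lceil(2UA_0^2)^{1/\eta}\rceil$. The values of each real form on $\{0,\dots,J\}^U$ are covered by $2UA_0^2J\le J^{1+\eta}$ intervals of length $1/2$. Since $J^{(1+\eta)(1-\eta)U}<(J+1)^U$, two distinct vectors fall into the same interval for every form. Let $F$ correspond to their difference. Each $A_0F_{ab}(z)$ is then an algebraic integer whose conjugates all have modulus less than $1$, so it is zero.

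Finally, $\log(UJ)\ll B$ and $N_i\log(2q_i)\ll B$. Hence (8) and (9) follow from Lemma 3.1(i) for a suitable $A$. ∎

## 4. The order of vanishing

The *length* $L(W)$ of an integer polynomial $W$ is the sum of the moduli of its coefficients. If $W\in\mathbb Z[x]$ is nonzero and $\xi$ is algebraic, then
$$\operatorname{ord}_\xi(W)\,h(\xi)\le\log L(W).\tag{10}$$
Indeed, the corresponding power of the minimal polynomial of $\xi$ divides $W$ in $\mathbb Z[x]$, and the Mahler measure is multiplicative and at most the length.

**4.1 Proposition.** *For large $R$, the function $F(\cdot,P_2)$ on $X_1$ is nonzero, and its order $k$ at $P_1$ satisfies $kh_1\ll B$.*

*Proof.* The domain $\mathcal R=K[x_1,u_1,x_2,u_2]$ is free over $\mathbb Q[x_1,x_2]$, with basis $\omega u_1^{l_1}u_2^{l_2}$ ($0\le l_i<m_i$). The norm of $F$, that is, the determinant of multiplication by $F$, is nonzero. By Cayley–Hamilton it is divisible by $F$ in $\mathcal R$.

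This norm is a fixed form over $\mathbb Q[x_1,x_2]$, evaluated at the coordinates of $F$. Clearing a fixed denominator, we obtain a nonzero multiple of $F$,
$$G=\sum_jG_j(x_1)\,x_2^j\in\mathbb Z[x_1,x_2],\qquad\deg_{x_1}G\ll d_1,\quad\deg_{x_2}G\ll1,\quad\log L(G)\ll B .$$

Put $\xi_i=x_i(P_i)$ and $f(x_1)=G(x_1,\xi_2)$. By (H1), $h(\xi_i)\ge h_i/2$ for large $R$. Suppose that $f=0$. Then $\xi_2$ is a root of the coefficient in $G$ of every power of $x_1$, and (10) gives $h_2\ll B$. This contradicts (6) for large $R$. Hence $f\ne0$. It follows that $F(\cdot,P_2)\ne0$ and that $k\le\operatorname{ord}_{\xi_1}f$.

Choose a maximal linearly independent family among the $G_j$. It has $s\ll1$ members. Its Wronskian $W\in\mathbb Z[x_1]$ is nonzero, and $\log L(W)\ll B$. Since $f$ is a nonzero $K$-linear combination of this family, replacing a suitable member by $f$ multiplies $W$ by a nonzero constant. Therefore $\operatorname{ord}_{\xi_1}W\ge k-s+1$. By (10), $kh_1\ll B+h_1\ll B$. ∎

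## 5. Local inequalities

By Proposition 4.1,
$$\gamma=F_{k0}(P_1,P_2)$$
is a nonzero element of $K$. To show that it is small at the places of $S$, we first pass from the divisors to their nearest points.

**5.1 Lemma.** *There are numbers $e_{i,v}\ge0$, with $\sum_{v\in S}e_{i,v}\ll\tau_i$, such that*
$$\lambda_{D_i,v}(P_i)\le\lambda'_v(\alpha_{i,v},P_i)+e_{i,v}\qquad(v\in S).$$

*Proof.* Enlarge the constants in (H3) so that $c_v\ge\kappa_v\log\langle2\rangle_v$. For $\beta\in D_i$ different from $\alpha_{i,v}$, the triangle inequality gives
$$\lambda_v(\beta,P_i)=\min\{\lambda_v(\beta,P_i),\lambda_v(\alpha_{i,v},P_i)\}\le\lambda'_v(\alpha_{i,v},\beta)+2c_v .$$
Let $E$ be the set of pairs $(\alpha,\beta)\in\operatorname{pr}_iZ\times D_i$ with $\alpha\ne\beta$. We may take
$$e_{i,v}=2c_v\deg D_i+\sum_{(\alpha,\beta)\in E}\lambda'_v(\alpha,\beta).$$
The set $E$ is Galois-stable and has at most $n\deg D_i$ elements. So (H1) and (H2) give $\sum_ve_{i,v}\ll\tau_i$. ∎

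**5.2 Proposition.** *Let $v\in S$ and $\psi>0$. Suppose that*
$$\operatorname{dist}_v(\alpha_{i,v},P_i)\le\langle4q_i^2\rangle_v^{-1}\exp(-\psi\vartheta_ih_i)\qquad(i=1,2).$$
*Then*
$$|\gamma|_v\le\langle4A(2q_1)^k\rangle_v\,\exp\bigl(-\psi(\delta\Lambda-k\vartheta_1h_1)\bigr).$$

*Proof.* Put $t_i=x_i(P_i)-x_i(\alpha_{i,v})$. By Lemma 3.1(ii), $|t_i|_v\le\langle4q_i\rangle_v^{-1}\exp(-\psi\vartheta_ih_i)$ and
$$\gamma=\sum_{a\ge k,\ b\ge0}\binom ak F_{ab}(\alpha_{1,v},\alpha_{2,v})\,t_1^{a-k}t_2^b .$$
Only pairs $(a,b)\notin\Gamma$ contribute, and they satisfy
$$(a-k)\vartheta_1h_1+b\vartheta_2h_2\ge\delta\Lambda-k\vartheta_1h_1.$$
By (8) and the bound $|\binom ak|_v\le\langle2\rangle_v^a$, the term of index $(a,b)$ has absolute value at most
$$\langle A(2q_1)^k\rangle_v\,\langle2\rangle_v^{-(a-k)-b}\exp\bigl(-\psi(\delta\Lambda-k\vartheta_1h_1)\bigr).$$
If $v$ is infinite, sum the geometric series. If $v$ is finite, take the maximum. ∎

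## 6. Proof of the main theorem

*Proof of Theorem 2.1.* For $v\in S$ define $\psi_v$ by
$$\kappa_v\psi_v=\varphi(v)-\sum_{i=1}^2\frac{e_{i,v}+\kappa_v\log\langle4q_i^2\rangle_v}{\vartheta_ih_i},$$
and let $S'=\{v\in S:\psi_v>0\}$. By (1), (5) and Lemma 5.1,
$$1-O(1/R)\le\sum_{v\in S'}\kappa_v\psi_v\le1 .$$
By (b) and Lemma 5.1, Proposition 5.2 applies at each $v\in S'$ with $\psi=\psi_v$. At all other places we bound $\gamma$ by (9). Since $w\ge1$, the product formula and (1) give
$$(\delta\Lambda-k\vartheta_1h_1)\sum_{v\in S'}\kappa_v\psi_v\ \le\ \sum_{i=1}^2N_i\sum_v\kappa_v\log w_v(P_i)\ +\ 2\log\Bigl(4A\bigl(2q_1q(P_1)\bigr)^k\Bigr).\tag{11}$$

By Proposition 4.1 and (6), $kh_1\ll\Lambda/R$. So the left side of (11) is at least $\delta\Lambda-O(\Lambda/R)$. Since $\log A\ll B$ and $\log(2q_1q(P_1))\ll h_1$, the last term of (11) is $O(\Lambda/R)$.

The sum $\sum_v\kappa_v\log w_v(P_i)$ is the height of the point $(1:x_i(P_i):u_i(P_i))$. By (H1) it is at most $(1+\eta)m_ih_i$ for large $R$. Moreover $N_i\le(1+\eta)d_i$ and $m_id_ih_i\le\Lambda+O(\Lambda/R)$. Dividing (11) by $\Lambda$, we obtain
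$$\delta\le2(1+\eta)^2+O(1/R).$$
This contradicts (3) once $R$ exceeds an effective constant. Hence (5) is impossible, which proves Theorem 2.1 and with it Theorem 1.1. ∎

*Proof of Corollary 1.2.* Suppose that there are morphisms $f_j:\mathcal A\to X$, with images $D^{(j)}$, and points $Q_j$ satisfying the hypothesis, such that $h_M(Q_j)/H(D^{(j)})\to\infty$. By (H3), after slightly decreasing $\vartheta$ we may assume that $\lambda_v=\lambda'_v\ge0$. Pass to a subsequence along which, for every $v\in S$:

- a point of $D^{(j)}$ nearest to $Q_j$ at $v$ is $f_j(a_v)$, with $a_v\in\mathcal A(\overline K)$ independent of $j$;
- the ratio $\lambda_{D^{(j)},v}(Q_j)/\lambda_{D^{(j)},S}(Q_j)$ tends to a limit $\varphi(v)$.

Choose $\vartheta'$ with $\sqrt{2n}<\vartheta'<\vartheta$. For all large $j$ and all $v\in S$, we have $\lambda_{D^{(j)},v}(Q_j)\ge\varphi(v)\vartheta'h_M(Q_j)$.

Fix a large $j$. Theorem 2.1, with $\vartheta_1=\vartheta_2=\vartheta'$ and $Z=(f_j,f_l)(\mathcal A(\overline K))$, gives
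$$h_M(Q_l)\le R\,\bigl(h_M(Q_j)+nH(D^{(l)})\bigr)$$
for all large $l$. This contradicts $h_M(Q_l)/H(D^{(l)})\to\infty$. ∎

**6.1 Remark.** Suppose that $D_i$ is the image of $\operatorname{Spec}L_i$ and that $\vartheta_1\vartheta_2>2[L_1L_2:K]$. Assume (b) but not (c). For at least one $i$ we have $\vartheta_i>\sqrt{2[L_i:K]}$. Summing (b) over $S$ and applying Corollary 1.2 gives $h_{M_i}(P_i)\le C\,H(D_i)$ for that $i$.

Take $R_1=R_2>\max(C,1)$. If $i=1$, the premise of (2) is false. If $i=2$, its conclusion follows from its premise. So (2) holds for irreducible divisors without (c), with ineffective constants depending also on $L_1$, $L_2$ and $S$. For fixed irreducible divisors, the same height bound shows that the solutions of (b) lie in finitely many fibres. This is the conclusion of [Ga, Theorem 1.1] in that case.
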